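\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Buckley's theorem without the doubling constant]{Buckley's theorem without the doubling constant: LCA groups and high dimensions}
\author{Claude}
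\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the mixed $A_p$--$A_\infty$ bound of Paternostro and Rela to a maximal function of Fej\'er type on every second countable locally compact abelian group, with no doubling assumption. We then prove that the centered Hardy--Littlewood maximal function over Euclidean balls satisfies Buckley's bound, and a mixed bound, with constants independent of the dimension, up to a power of $\log(e[w]_{A_p})$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Muckenhoupt \cite{Mu} showed that the Hardy--Littlewood maximal function $M$ is bounded on $L^p(\R^n,w\,dx)$, $1<p<\infty$, exactly when $w\in A_p$. The optimal growth of the norm in terms of the weight was found by Buckley \cite{Bu}:
\begin{equation}\label{eq:Buckley}
\|M\|_{L^p(w)}\le C_{n,p}[w]_{A_p}^{\frac1{p-1}}.
\end{equation}
Hyt\"onen and P\'erez \cite{HP} refined this to the mixed bound
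\begin{equation}\label{eq:mixed}
\|M\|_{L^p(w)}\le C\big([w]_{A_p}[\sigma]_{A_\infty}\big)^{\frac1p},\qquad \sigma=w^{1-p'}.
\end{equation}
It was carried over to spaces of homogeneous type in \cite{HPR}, and to locally compact abelian (LCA) groups with a covering family by Paternostro and Rela \cite{PR}. A variant with a single supremum is in \cite{LM}.

All these results rest on a doubling condition, and their constants grow like a power of the doubling constant $D$. The argument of \cite{PR} gives $C=C_pD^{6+8/p}$ in \eqref{eq:mixed}. In $\R^n$ this is exponential in $n$, and for the infinite torus with its Haar measure there is no finite $D$ at all. The aim of this paper is to remove $D$ from the theorem. We describe the setting first and state the results afterwards.

\subsection{Weights and maximal functions on LCA groups}

Let $G$ be a second countable LCA group and let $\mu$ be a Radon measure on $G$, not necessarily invariant. Given a collection $\mathcal B$ of \emph{base sets} of finite positive measure, write $f_B=\mu(B)^{-1}\int_Bf\,d\mu$ and
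\[
Mf(x)=\sup_{x\in B\in\mathcal B}|f|_B .
\]
Throughout, $1<p<\infty$ and $\sigma=w^{1-p'}$. The Muckenhoupt and Fujii--Wilson constants are
\[
[w]_{A_p}=\sup_{B\in\mathcal B}w_B\,(\sigma_B)^{p-1},\qquad
[\sigma]_{A_\infty}=\sup_{B\in\mathcal B}\frac1{\sigma(B)}\int_BM(\sigma\chi_B)\,d\mu .
\]

In \cite{PR} the base sets are the translates of a \emph{covering family}. This is an increasing base $\{U_i\}_{i\in\Z}$ of relatively compact neighborhoods of $0$ that exhausts $G$ and satisfies
\[
U_i-U_i\subset U_{\theta(i)},\qquad \mu(x+U_{\theta(i)})\le D\mu(x+U_i)\quad(x\in G)
\]
for a nondecreasing $\theta:\Z\to\Z$ with $\theta(i)\ge i$. As in \cite{PR}, the $U_i$ are taken symmetric. A group with such a family is second countable.

We replace this notion by one in which a set is added only to the smaller members of the family, and never to itself.

\begin{definition}\label{def:layered}
A \emph{layered family} with constant $\kappa$ consists of symmetric, relatively compact Borel neighborhoods $V_i\subset V_i'\subset V_i''$ of $0$, indexed by a subset of $\Z$, such that
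\begin{enumerate}
\item $V_i+V_j''\subset V_i'$ and $V_i'+V_j''\subset V_i''$ whenever $j<i$;
\item $0<\mu(x+V_i'')\le\kappa\,\mu(y+V_i)$ whenever $x-y\in V_i'$.
\end{enumerate}
Its base sets are the sets $x+V_i''$. With $A_Vf(x)=f_{x+V}$, its \emph{Fej\'er maximal function} is
\[
\cF f=\sup_iA_{V_i}A_{V_i}|f|.
\]
\end{definition}

For Haar measure, every $G$ has a layered family with $\kappa=2$ that shrinks to $0$ and exhausts $G$ (Example \ref{ex}).

\subsection{Our contribution}

The first result is the mixed bound in this setting.

\begin{theorem}\label{thm:LCA}
For every layered family and every $w\in A_p$,
\[
\|\cF\|_{L^p(w)}\le C_p\,\kappa^8\big([w]_{A_p}[\sigma]_{A_\infty}\big)^{\frac1p},
\]
where $C_p$ depends only on $p$.
\end{theorem}

This contains the main theorem of \cite{PR}, because for a covering family $M$ is dominated by Fej\'er maximal functions (Remark \ref{rem:PR}). Without doubling, the iterated average cannot in general be replaced by a single one (Remark \ref{rem:single}).

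Our main result is that for Euclidean balls one can return to single averages, and to all radii, at a cost independent of the dimension. Let $G=\R^n$ with Lebesgue measure, let $\mathcal B$ be the collection of all Euclidean balls, and put
\[
A_r=A_{B(0,r)},\qquad M^cf=\sup_{r>0}A_r|f|.
\]
Then $M^c\le M\le 2^nM^c$. One has to use the centered operator here, since the norm of $M$ grows exponentially with $n$ already for $w=1$ \cite{GM}. We also use the constant
\[
[\sigma]_{L\log L}=\sup_{B}\frac1{\sigma(B)}\int_B\sigma\log\Big(e+\frac{\sigma}{\sigma_B}\Big)dx,
\]
which in each fixed dimension is comparable to $[\sigma]_{A_\infty}$ (cf.\ \cite{BR}).

\begin{theorem}[Dimension-free Buckley theorem]\label{thm:main}
There is a constant $C_p$, depending only on $p$, with the following property. Let $n\ge1$, $w\in A_p(\R^n)$ and $L=\log(e[w]_{A_p})$. Then
\begin{align}
\|M^c\|_{L^p(w)}&\le C_p\,L^{2+\frac3p}\,[w]_{A_p}^{\frac1{p-1}},\label{eq:main1}\\
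\|M^c\|_{L^p(w)}&\le C_p\,L^{2+\frac4p}\big([w]_{A_p}[\sigma]_{L\log L}\big)^{\frac1p},\label{eq:main2}\\
\|M^c\|_{L^p(w)}&\le C_p\min\{\sqrt n,L^2\}^{1+\frac1p}\big(\log(3n)\,[w]_{A_p}[\sigma]_{A_\infty}\big)^{\frac1p}.\label{eq:main3}
\end{align}
In particular, $M^c$ satisfies \eqref{eq:mixed} with a constant at most $C_p\,n$.
\end{theorem}

The exponent in \eqref{eq:Buckley} cannot be lowered even for $n=1$ \cite{Bu}. So \eqref{eq:main1} shows that $\frac1{p-1}$ is also the infimum of the exponents for which a dimension-free bound holds. We do not know whether the powers of $L$, or the factor $\log(3n)$ in \eqref{eq:main3}, can be removed.

The case $w=1$ of \eqref{eq:main1} is Stein's theorem \cite{SS}. The closest weighted result we know is due to Duoandikoetxea and Vega \cite{DV}; see also Criado and Soria \cite{CS}. It gives bounds uniform in $n$ for radial weights with a fixed profile. Slavin and Zatitskii \cite{SZ} obtained dimension-free integral estimates for $A_p$ classes defined through the heat and Poisson kernels. To our knowledge, no bound for $\|M^c\|_{L^p(w)}$ by any function of $p$ and $[w]_{A_p}$ alone was previously available.

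Several ideas in the proofs are borrowed. Iterated averages are realized as martingales by Rota's method \cite{Ro}. The use of random martingales along widely separated scales is inspired by Naor and Tao \cite{NT}. The comparison of balls with the heat semigroup goes back to \cite{SS}. For real times the pointwise comparison loses a factor $\sqrt n$, and this loss is unavoidable \cite{SpS}. We therefore use complex times, for which the unweighted maximal theorem is due to Stein \cite{St} and Cowling \cite{Co}. Two points are new. The $A_p$ condition on balls forces the logarithm of the heat extension of $w$ to be nearly Lipschitz, uniformly in $n$ (Lemma \ref{lem:heat}). This in turn gives a weighted maximal theorem in a sector whose angle depends only on $p$ (Lemma \ref{lem:sector}).

\subsection{Outline}
Section \ref{sec:prelim} contains examples, a martingale inequality, the regularity properties of averages of $A_p$ weights, and two comparisons of kernels. The theorems are proved in Section \ref{sec:proofs}.

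\section{Preliminaries}\label{sec:prelim}

The letters $C,c$ denote positive constants that depend at most on $p$.

\begin{example}\label{ex}
(1) In $\R^n$, let $\rho>0$ and $R=3n$. The balls $V_i=B(0,\rho R^i)$, $V_i'=(1+\frac1n)V_i$, $V_i''=(1+\frac2n)V_i$ form a layered family with $\kappa=e^2$.

(2) Let $\mu$ be the Haar measure of $G$. We choose compact symmetric neighborhoods $V_i,W_i$ of $0$ and set $V_i'=V_i+W_i$, $V_i''=V_i'+W_i$. It suffices to arrange that $V_{i-1}''\subset W_i$ and $\mu(V_i'')\le2\mu(V_i)$. For $i=0,-1,-2,\dots$ take $V_i$ as small as desired, and then $W_i$ small, using outer regularity. For $i=1,2,\dots$ take $W_i\supset V_{i-1}''$ as large as desired, and let $V_i$ be a sum of $N$ copies of $W_i$. Some $N$ works because in an abelian group the measure of this sum grows polynomially in $N$.

(3) The infinite torus $\mathbb T^\omega$ with Haar measure is covered by (2), but it has no covering family. Indeed, let $U\subset(-\frac14,\frac14)^d\times\mathbb T^\omega$. The section of $U+U$ over $2x$ contains a translate of the section of $U$ over $x$, so $\mu(U+U)\ge2^d\mu(U)$. For negative results on other bases in $\mathbb T^\omega$, see \cite{KMPRR}.
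\end{example}

\begin{remark}\label{rem:single}
Let $G=\Z_2\times\Z_N$ with counting measure and the single triple $V=V'=V''=\{0\}\cup(\{1\}\times\Z_N)$, so that $\kappa=1$. Let $p=2$, and let $w=1$ on $\{0\}\times\Z_N$ and $w=N$ elsewhere. Then $[w]_{A_2}\le2$ and $[\sigma]_{A_\infty}=1$. Testing on the indicator of $\{0\}\times\Z_N$ gives $\|A_V\|_{L^2(w)}\ge\sqrt N/2$.
\end{remark}

The next lemma is a version of the martingale form of \eqref{eq:mixed}; compare \cite{HP,TT}. We need the freedom to replace $E_k\sigma$ by a majorant.

\begin{lemma}\label{lem:mart}
Let $\cG_1\subset\dots\subset\cG_N$ be $\sigma$-algebras on a measure space that is $\sigma$-finite on $\cG_1$, with conditional expectations $E_k$. Let $0<w<\infty$, and let $0<S_k<\infty$ be $\cG_k$-measurable functions such that
\[
E_k\sigma\le S_k,\qquad (E_kw)S_k^{p-1}\le a,\qquad E_k\big(\max_{j\ge k}S_j\big)\le bS_k .
\]
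Then $\int(\max_kE_kf)^pw\le Cab\int f^pw$ for all $f\ge0$.
\end{lemma}

\begin{proof}
For $m,l\in\Z$ let $\tau_m=\min\{k:E_kf>2^m\}$ and $\rho_l=\min\{k:E_kf>2^lS_k\}$. Then
\[
\int(\max_kE_kf)^pw\le C\sum_m2^{mp}\int_{\tau_m<\infty}w
\le Ca\sum_m\int_{\tau_m<\infty}2^m\Big(\frac{2^m}{S_{\tau_m}}\Big)^{p-1}.
\]
Fix a point and consider those $m$ for which $2^l\le2^m/S_{\tau_m}<2^{l+1}$. They satisfy $\rho_l\le\tau_m$, so the sum of $2^m$ over them is at most $2^{l+2}\max_{j\ge\rho_l}S_j$. The right-hand side is therefore at most
\[
Ca\sum_l2^{lp}\int_{\rho_l<\infty}\max_{j\ge\rho_l}S_j\le Cab\sum_l2^{lp}\int_{\rho_l<\infty}S_{\rho_l}.
\]
Let $f_l=f\chi_{\{f>2^{l-1}\sigma\}}$. On $\{\rho_l=k\}$ we have $2^lS_k<E_kf\le2^{l-1}S_k+E_kf_l$, and hence $2^{l-1}S_k\le E_kf_l$. So the last sum is at most
\[
2\sum_l2^{l(p-1)}\int f_l\le C\int f\,(f/\sigma)^{p-1}=C\int f^pw.\qedhere
\]
\end{proof}

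In the rest of this section $G=\R^n$ and $w\in A_p$. We write $[w]=[w]_{A_p}$ and $L=\log(e[w])$. For $\re z>0$, let $P_z$ be convolution with
\[
h_z(y)=(4\pi z)^{-n/2}e^{-|y|^2/4z}.
\]
The letters $Y,Y_j,Y_j'$ denote independent random vectors, uniform in $B(0,1)$.

We use concentration of measure for Gaussians and for the Euclidean ball \cite{Le}. If $\phi$ is $K$-Lipschitz, then
\[
P_te^\phi\le e^{K^2t}e^{P_t\phi},\qquad \E e^{\phi(Y)}\le e^{CK^2/n}e^{\E\phi(Y)}.
\]
Applying the second inequality to one variable at a time, we get for $X=\sum c_jY_j$ with $c_j\ge0$ and $\sum c_j<\infty$ that
\begin{equation}\label{eq:conc}
\E e^{\phi(X)}\le\exp\Big(\E\phi(X)+\frac{CK^2}n\sum c_j^2\Big).
\end{equation}
We also use a standard consequence of H\"older's inequality: if $B$ is a ball and $E\subset B$, then
\begin{equation}\label{eq:subset}
(|E|/|B|)^p\,w(B)\le[w]\,w(E).
\end{equation}

\begin{lemma}\label{lem:ball}
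Let $r>0$.
\begin{enumerate}
\item[$(a)$] $|\log A_rw(x)-\log A_rw(y)|\le CL(1+\sqrt n\,|x-y|/r)$ for all $x,y$.
\item[$(b)$] There is a function $\psi_r$, with Lipschitz constant at most $C[w]^2\sqrt n/r$, such that $A_rw\le e^{\psi_r}$ and $(A_r\sigma)^{p-1}\le C[w]e^{-\psi_r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may take $r=1$.

$(a)$. Let $\omega_n$ be the volume of the unit ball. We have $|B(x,1)\setminus B(y,1)|\le\omega_{n-1}|x-y|$ and $\omega_{n-1}/\omega_n\le\sqrt{n/\pi}$. So if $|x-y|\le n^{-1/2}$, the two balls share a third of their volume, and \eqref{eq:subset} gives $A_1w(x)\le3^p[w]A_1w(y)$. Now iterate along a segment.

$(b)$. Applying \eqref{eq:subset} to the annuli $B(z,s)\setminus B(z,e^{-1/n}s)$ gives
\[
w(B(z,e^{-j/n}))\le\exp(-2^{-p}j/[w])\,w(B(z,1)),\qquad j=1,2,\dots
\]
For a unit vector $v$ and $b\ge2$, consider the cap
\[
\Gamma=\{z\in B(x,1):(z-x)\cdot v\ge b/\sqrt n\}
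\]
and put $x'=x+bv/\sqrt n$. Every $z\in\Gamma$ satisfies $|z-x'|^2<1-b^2/n\le e^{-b^2/n}$. Taking $j=\lfloor b^2/2\rfloor$ and using $(a)$, we obtain
\[
w(\Gamma)\le\exp\big(-cb^2/[w]+CL(1+b)\big)\,w(B(x,1))\le\tfrac12w(B(x,1))
\]
once $b$ is fixed as a large constant times $L[w]$.

Suppose that $y=x-dv$ with $0\le d\le1/(b\sqrt n)$. For $z\in B(x,1)\setminus\Gamma$ we have $|z-y|^2<1+2db/\sqrt n+d^2\le1+3/n$. Thus $w(B(x,1))\le2w(B')$, where $B'=B(y,\sqrt{1+3/n})$. Since $B'\supset B(y,1)$ and $|B'|\le e^{3/2}\omega_n$, this gives $A_1w(x)(A_1\sigma(y))^{p-1}\le C[w]$. If instead $|x-y|>1/(b\sqrt n)$, then $(a)$ gives $A_1w(x)\le A_1w(y)\exp(CLb\sqrt n\,|x-y|)$. In both cases
\[
A_1w(x)\,(A_1\sigma(y))^{p-1}\le C[w]e^{K|x-y|},\qquad K=CLb\sqrt n\le C[w]^2\sqrt n .
\]
The function $\psi_1(y)=\sup_x(\log A_1w(x)-K|x-y|)$ has the required properties.
\end{proof}

A Gaussian is an average of balls whose radii vary by a relative amount $n^{-1/2}$. Concentric balls with such radii have very different volumes, so \eqref{eq:subset} cannot compare them. We get around this by using two averages: a change of radius in one of them is an average of translations of the other.

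\begin{lemma}\label{lem:heat}
We have
\[
Q:=\sup_{x,t}P_tw(x)\,(P_t\sigma(x))^{p-1}\le e^{CL^2}.
\]
Moreover, for each $t>0$ there is a function $\phi_t$, with Lipschitz constant at most $CL/\sqrt t$, such that $|\log P_tw-\phi_t|\le CL^2$.
\end{lemma}

\begin{proof}
Let $u=\log w$. By Jensen's inequality and the $A_p$ condition,
\[
e^{A_ru}\le A_rw\le[w]e^{A_ru}.
\]
Hence Lemma \ref{lem:ball}$(a)$ also holds with $A_ru$ in place of $\log A_rw$. Jensen's inequality in the variable $Y_2$ shows that
\[
\E_{Y_1}\exp\E_{Y_2}\log\frac{w(x+rY_1+sY_2)}{A_rw(x+sY_2)}\le1,
\]
that is, $A_r(e^{A_su})\le\exp(A_s\log A_rw)$. This gives the first of the inequalities
\begin{equation}\label{eq:double}
A_rA_sw\le[w]^2e^{A_rA_su},\qquad (A_rA_s\sigma)^{p-1}\le[w]^2e^{-A_rA_su}.
\end{equation}
The second is the first applied to $\sigma$, since $[\sigma]_{A_{p'}}=[w]^{1/(p-1)}$.

Let $r_0=\sqrt{nt}$ and $\Phi=A_{r_0}A_{r_0}u$. Since averages commute,
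\begin{align*}
A_rA_su(x)-\Phi(x)={}&\E\big[A_su(x+rY)-A_su(x+r_0Y)\big]\\
&+\E\big[A_{r_0}u(x+sY)-A_{r_0}u(x+r_0Y)\big].
\end{align*}
So for $r,s\ge r_0/2$,
\begin{equation}\label{eq:radii}
|A_rA_su-\Phi|\le CL\Big(1+\frac{|r-r_0|+|s-r_0|}{\sqrt t}\Big).
\end{equation}

The layer cake formula for $h_{t/2}$ gives $P_{t/2}=\int A_r\,d\nu_0(r)$, where $\nu_0$ is the probability measure with density proportional to $r^{n+1}e^{-r^2/2t}$. It is the law of $\sqrt t\,|\xi|$ for a standard Gaussian vector $\xi$ in $\R^{n+2}$. The part of the kernel coming from $r<r_0/2$ is at most $h_{t/2}(0)\chi_{B(0,r_0/2)}$, whose integral is $(n/8)^{n/2}/\Gamma(\frac n2+1)\le(e/4)^{n/2}$. Thus, on nonnegative functions,
\[
P_{t/2}\le\int A_r\,d\nu(r),\qquad \nu=\nu_0|_{[r_0/2,\infty)}+(e/4)^{n/2}\delta_{r_0/2}.
\]
Gaussian concentration and the bound $|\E|\xi|-\sqrt n|\le C$ give, for $\lambda\ge1$,
\[
\int e^{\lambda|r-r_0|/\sqrt t}\,d\nu(r)\le\E e^{\lambda||\xi|-\sqrt n|}+(e/4)^{n/2}e^{\lambda\sqrt n/2}\le e^{C\lambda^2}.
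\]
Since $P_t=P_{t/2}P_{t/2}$, it follows from \eqref{eq:double} and \eqref{eq:radii} that
\[
P_tw\le e^{CL^2+\Phi},\qquad (P_t\sigma)^{p-1}\le e^{CL^2-\Phi}.
\]
This bounds $Q$. As $P_tw(P_t\sigma)^{p-1}\ge1$, it also gives $|\log P_tw-\Phi|\le CL^2$. Finally, $|\Phi(x)-\Phi(y)|\le C_1L(1+|x-y|/\sqrt t)$ for some $C_1=C_1(p)$. Hence $\phi_t(x)=\sup_y(\Phi(y)-C_1L|x-y|/\sqrt t)$ lies between $\Phi$ and $\Phi+C_1L$.
\end{proof}

Call $f$ \emph{admissible} if it is nonnegative, bounded, compactly supported and not a.e.\ zero. By monotone convergence it is enough to estimate $M^c$ on such functions. For $0\le\alpha\le1$ put
\[
\cH_\alpha f=\sup_{z\ne0,\ |\arg z|\le\alpha}|P_zf|.
\]
Superpositions of complex Gaussians such as the one below are familiar from the circle method; see for instance \cite{MSW}.

\begin{lemma}\label{lem:complex}
If $f$ is admissible and $0<\alpha\le1$, then $M^cf\le C\alpha^{-1}\cH_\alpha f$.
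\end{lemma}

\begin{proof}
The function
\[
k(v)=\int_{-1}^1(1-|\tau|)^2e^{i\tau v}\,d\tau=\frac{4(v-\sin v)}{v^3}
\]
is positive on $\R$, and $k(v)\ge ce^{-v}$ for $v\ge0$. Put $m=n/2$ and $v=m(1-|y|^2/r^2)$. Then
\[
\chi_{B(0,r)}(y)\le Ce^vk(\alpha v)=\frac C\alpha\int_{-\alpha}^\alpha\Big(1-\frac{|\tau|}\alpha\Big)^2e^{(1+i\tau)v}\,d\tau .
\]
For $z=r^2/(4m(1+i\tau))$ we have $|\arg z|\le\alpha$ and
\[
\frac{e^{(1+i\tau)v}}{|B(0,r)|}=\frac{\Gamma(m+1)\,e^{(1+i\tau)m}}{m^m(1+i\tau)^m}\,h_z(y).
\]
By Stirling's formula the coefficient of $h_z$ has modulus at most $C\sqrt m\,(1+\tau^2)^{-m/2}\le C\sqrt m\,e^{-m\tau^2/4}$. Its integral in $\tau$ is at most $C$, and convolving with $f$ proves the lemma.
\end{proof}

In the other direction, Gaussians are dominated by mixtures of iterated ball averages.

\begin{lemma}\label{lem:mixture}
Let $X=\sum c_jY_j$, where $c_j\ge0$, $\sum c_j\le4$ and $\sum c_j^2\ge2$. There is a measure $\nu$ on $(0,\infty)$ of total mass at most $C$ such that
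\[
P_tf(x)\le\int\E f(x+\rho\sqrt t\,X)\,d\nu(\rho)\qquad\text{for all }f\ge0,\ t>0.
\]
\end{lemma}

\begin{proof}
Let $T=\log|X|$. We claim that there are a number $T_0$ and an absolute constant $C_0$ such that $|T-T_0|\le C_0/\sqrt n$ with probability at least $1/48$. We have $|X|\le4$ and $\E|X|^2=\frac n{n+2}\sum c_j^2\ge\frac23$. So $|X|^2\ge\frac13$ with probability at least $1/48$, which proves the claim for bounded $n$. By \eqref{eq:conc}, the variance of $|X|$ is at most $C/n$. For large $n$ we thus have $\E|X|\ge\frac12$, and the claim follows from Chebyshev's inequality.

By scaling take $t=1$. Under $h_1(y)\,dy$, the variable $\log|y|$ has density
\[
\gamma(s)=\frac{2}{\Gamma(n/2)}\Big(\frac{e^{2s}}4\Big)^{n/2}\exp\Big(-\frac{e^{2s}}4\Big).
\]
This function is unimodal and bounded by $C\sqrt n$. Hence
\[
\varphi(s)=48\sup_{|d|\le C_0/\sqrt n}\gamma(s+T_0+d)
\]
has integral at most $C$. Let $\nu$ be the image of $\varphi(s)\,ds$ under $\rho=e^s$. Then $\log|\rho X|$ has density $\E\varphi(s-T)\ge\gamma(s)$. The two measures on $\R^n$ that we are comparing are orthogonally invariant, so this inequality between their radial parts suffices.
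\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We begin with general groups.

\begin{proof}[Proof of Theorem \ref{thm:LCA}]
By monotone convergence we may assume that the family is finite. We number its triples $1,\dots,N$ from the largest to the smallest. Let $f\ge0$.

Let $x$ be distributed according to $\mu$ and put $X_{N+1}=x$. For $k=N,\dots,1$, choose $X_k$ according to the normalized restriction of $\mu$ to $X_{k+1}+V_k'$. This defines a $\sigma$-finite measure on $G^{N+1}$, on which we regard $f,w,\sigma$ as functions of $x$. Write $\E_x$ for the expectation with $x$ fixed, and let $\cG_k$ be generated by $X_1,\dots,X_k$. By Definition \ref{def:layered}(1), the base sets $B_k=X_k+V_k''$ satisfy
\begin{equation}\label{eq:nested}
x\in B_N\subset\dots\subset B_1 .
\end{equation}

Given $x$, the density of $X_k$ with respect to $\mu$ is
\[
q_k(x,z)=\E_x\,\frac{\chi_{V_k'}(z-X_{k+1})}{\mu(X_{k+1}+V_k')}.
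\]
By Definition \ref{def:layered}(1), the numerator is always $1$ if $x-z\in V_k$, and always $0$ if $x-z\notin V_k''$. Condition (2) then gives
\[
\frac1\kappa\,\frac{\chi_{V_k}(x-z)}{\mu(z+V_k)}\le q_k(x,z)\le\kappa\,\frac{\chi_{V_k''}(x-z)}{\mu(z+V_k'')}.
\]
In particular the density $m_k(z)=\int q_k(x,z)\,d\mu(x)$ of $X_k$ lies in $[\kappa^{-1},\kappa]$, and the measure is $\sigma$-finite on $\cG_1$. By the Markov property, $E_kf=m_k(X_k)^{-1}\int q_k(y,X_k)f(y)\,d\mu(y)$. Therefore
\begin{equation}\label{eq:condexp}
\kappa^{-2}A_{V_k}f(X_k)\le E_kf\le\kappa^2f_{B_k}.
\end{equation}
Using (2) once more, $q_k(x,z)\ge\kappa^{-2}\chi_{V_k}(x-z)/\mu(x+V_k)$. So $\cF f(x)\le\kappa^4\,\E_x\max_kE_kf$, and by Jensen's inequality
\[
\int_G(\cF f)^pw\,d\mu\le\kappa^{4p}\int_{G^{N+1}}(\max_kE_kf)^pw .
\]

Now let $S_k=\kappa^2\sigma_{B_k}$. By \eqref{eq:condexp}, $E_k\sigma\le S_k$ and $(E_kw)S_k^{p-1}\le\kappa^{2p}[w]_{A_p}$. By \eqref{eq:nested}, $\max_{j\ge k}S_j\le\kappa^2M(\sigma\chi_{B_k})(x)$. Since $B_k$ is determined by $X_k$, \eqref{eq:condexp} yields $E_k(\max_{j\ge k}S_j)\le\kappa^2[\sigma]_{A_\infty}S_k$. Lemma \ref{lem:mart} gives the theorem with the factor $\kappa^{6+2/p}\le\kappa^8$.
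\end{proof}

\begin{remark}\label{rem:PR}
We deduce \eqref{eq:mixed} for a covering family $\{U_i\}$. It suffices to bound uniformly the maximal function $M_I$ over the translates of $U_i$, $i\in I$, for finite $I$.

Let $m_1=\max\theta(I)$, and let $m_{k+1}$ be the largest $m\in\theta(I)$ with $\theta^2(m)<m_k$, as long as there is one. The triples $(U_{m_k},U_{\theta(m_k)},U_{\theta^2(m_k)})$ form a layered family with $\kappa=D^3$, whose base sets are among the original ones. For each $i\in I$ there is $k$ with $\theta(i)\le m_k\le\theta^3(i)$. If $B=z+U_i$ and $y\in B$, then
\[
B\subset y+U_{m_k}\subset z+U_{\theta^4(i)}.
\]
So $A_{U_{m_k}}|f|\ge D^{-4}|f|_B$ on $B$. Using this twice gives $M_If\le D^8\cF f$, and Theorem \ref{thm:LCA} applies.
\end{remark}

From now on $G=\R^n$, $f$ is admissible, and $\|\cdot\|$ is the norm of $L^p(w)$. The next three lemmas bound $\cH_\alpha$ in terms of $\cH_0$. Put $q=\max\{p,2\}$ and
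\[
\Psi(g,F)=|g|^qF^{p-q},\qquad g\in\mathbb C,\ F>0.
\]
The function $\Psi$ is convex. This is clear for $p\ge2$, and for $p<2$ it is $|g|^2$ divided by a positive concave function of $F$. For $0<s\le t$ write
\[
g^\pm_{t,s}=P_tf\pm P_{t+s}f .
\]

The first lemma is a weighted Littlewood--Paley inequality. The quantity $\Psi$ is modeled on Stein's argument for the $g$-function \cite{St}, and the energy on the Bellman function for the Carleson embedding theorem \cite{NTV}.

\begin{lemma}\label{lem:square}
There is a nonincreasing function $\cE:(0,\infty)\to[0,\|f\|^p]$ such that
\[
\int\Psi(g^-_{t,s},g^+_{t,s})\,P_tw\,dx\le e^{CL^2}\big(\cE(t)-\cE(2t)\big),\qquad0<s\le t.
\]
\end{lemma}

\begin{proof}
Let $\beta=2/(p-1)$ and define on $\R^n\times(0,\infty)$
\[
F=P_tf,\quad W=P_tw,\quad\Sigma=P_t\sigma,\quad J=\Sigma^{-1}W^{-\beta},\quad S=2\Sigma-J,\quad v=F/S.
\]
Since $1\le W\Sigma^{p-1}\le Q$, we have $Q^{-\beta}\Sigma\le J\le\Sigma\le S\le2\Sigma$. Put $\cE(t)=\int v^pS\,dx$. H\"older's inequality gives $v^pS\le F^p\Sigma^{1-p}\le P_t(f^pw)$, so $\cE(t)\le\|f\|^p$.

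Fix $t,u>0$ and $\bar y\in\R^n$. Barred letters denote values at $(\bar y,t+u)$ and unbarred letters denote values at $(y,t)$. Let $\E$ be integration against $h_u(y-\bar y)\,dy$. Thus $\E F=\bar F$, and the ratios $\xi_1=\Sigma/\bar\Sigma$ and $\xi_2=W/\bar W$ have mean $1$. Set
\[
\ell=(\xi_1-1-\log\xi_1)+(\xi_2-1-\log\xi_2),
\]
a sum of two nonnegative terms. From $J/\bar J=\xi_1^{-1}\xi_2^{-\beta}\ge1-\log\xi_1-\beta\log\xi_2$ we get
\[
\bar S-\E S=\E J-\bar J\ge cQ^{-\beta}\bar S\,\E\ell .
\]
For $a,b>0$ let $\delta(a,b)=\Psi(a-b,a+b)$. This function is convex and homogeneous of degree $p$, and
\[
\delta(a,b)\le(a-b)^2(a+b)^{p-2}\le C\big(a^p-b^p-pb^{p-1}(a-b)\big).
\]
Using $\E(vS)=\bar v\bar S$, we find
\begin{equation}\label{eq:gain}
\begin{aligned}
\E(v^pS)-\bar v^p\bar S&=\E\big[S\big(v^p-\bar v^p-p\bar v^{p-1}(v-\bar v)\big)\big]+(p-1)\bar v^p(\bar S-\E S)\\
&\ge cQ^{-\beta}\,\E\big[S\,\delta(v,\bar v)+\bar v^p\bar S\,\ell\big].
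\end{aligned}
\end{equation}

We claim that $\xi=S/\bar S$ satisfies
\begin{equation}\label{eq:xi}
\delta(\xi,1)\,\xi^{1-p}\le CQ\ell .
\end{equation}
Note that $\xi_1/2\le\xi\le2\xi_1$. If $\xi_1,\xi_2\in[\frac12,2]$, then
\[
|\xi-1|\le2|\xi_1-1|+|\xi_1^{-1}\xi_2^{-\beta}-1|\le C\sqrt\ell,
\]
which gives \eqref{eq:xi}. Otherwise $\ell\ge c(1+\xi_1+\xi_2)$. The left side of \eqref{eq:xi} is at most $C(\xi_1+\xi_1^{1-p})$, and $\xi_1^{1-p}\le Q\xi_2$. So \eqref{eq:xi} holds in this case too.

Since $\delta(a,b)$ is comparable to $|a^{p/q}-b^{p/q}|^q$, we have
\[
\delta(F,\bar F)\le C\delta(vS,\bar vS)+C\delta(\bar vS,\bar v\bar S)=CS^p\delta(v,\bar v)+C\bar v^p\bar S^p\delta(\xi,1).
\]
We multiply by $W\le CQS^{1-p}$ and use \eqref{eq:xi} and \eqref{eq:gain} to get
\[
\E[\delta(F,\bar F)W]\le CQ^{2+\beta}\big(\E(v^pS)-\bar v^p\bar S\big).
\]
Now integrate in $\bar y$, and on the left apply Jensen's inequality in $\bar y$ for fixed $y$. The result is
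\[
\int\delta(P_tf,P_{t+2u}f)\,P_tw\,dy\le CQ^{2+\beta}\big(\cE(t)-\cE(t+u)\big).
\]
In particular $\cE$ is nonincreasing. Take $u=s/2$ and use Lemma \ref{lem:heat}.
\end{proof}

The second lemma moves this estimate to complex times. It is a version of Davies' method of exponential weights \cite{Da}.

\begin{lemma}\label{lem:davies}
There is $\eta\in(0,1]$, depending only on $p$, with the following property. If $\phi$ is $K$-Lipschitz, $\re z>0$ and $|\im z|\le\eta\re z$, then
\[
\int\Psi\big(P_zg^-_{t,s},P_{\re z}\,g^+_{t,s}\big)e^\phi\,dx\le e^{CK^2\re z}\int\Psi\big(g^-_{t,s},g^+_{t,s}\big)e^\phi\,dx .
\]
\end{lemma}

\begin{proof}
Let $|\tau|\le1$ and $a=q-p\in[0,1)$. For $u\ge0$ put
\[
g=P_{u(1+i\tau)}g^-_{t,s},\qquad F=P_ug^+_{t,s},\qquad\Psi=\Psi(g,F).
\]
Where $g\ne0$, define real vector fields $\mathbf x,\mathbf y,\mathbf z,\mathbf j$ by
\[
\nabla g/g=\mathbf x+i\mathbf y,\qquad\nabla F/F=\mathbf z,\qquad\mathbf j=q(\mathbf x-\tau\mathbf y)-a\mathbf z .
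\]
Then $\nabla\log\Psi=q\mathbf x-a\mathbf z$. The equations $\partial_ug=(1+i\tau)\Delta g$ and $\partial_uF=\Delta F$ give
\[
\dv\mathbf j=\partial_u\log\Psi-q\big(|\mathbf x|^2-|\mathbf y|^2-2\tau\,\mathbf x\cdot\mathbf y\big)+a|\mathbf z|^2 .
\]
Hence $\partial_u\Psi=\dv(\Psi\mathbf j)-\Psi\mathcal Q$, where
\begin{align*}
\mathcal Q={}&q(q-1)|\mathbf x|^2-2qa\,\mathbf x\cdot\mathbf z+a(a+1)|\mathbf z|^2+q|\mathbf y|^2\\
&-q\tau\big((q-2)\mathbf x-a\mathbf z\big)\cdot\mathbf y .
\end{align*}
The first line is at least $c(|\mathbf x|^2+|\mathbf y|^2+a^2|\mathbf z|^2)$. This is clear if $a=0$. If $a>0$, then $q=2$, and it follows from $2a(a+1)>4a^2$. So $\mathcal Q\ge c|\mathbf j|^2$ for $|\tau|\le\eta$, with $\eta$ depending only on $p$. For such $\tau$,
\begin{equation}\label{eq:local}
\partial_u\Psi\le\dv(\Psi\mathbf j)-K|\Psi\mathbf j|+CK^2\Psi .
\end{equation}
Since $q\ge2$, both $\Psi$ and $\Psi\mathbf j$ extend as $C^1$ functions across the zeros of $g$. The function $g$ is real analytic in $x$, so either it vanishes identically or its zero set has empty interior. Thus \eqref{eq:local} holds everywhere.

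Let $T=t+s+u$. As $f$ is admissible, the formula for $h_z$ gives
\[
|g|+|\nabla g|\le e^{-|x|^2/8T+O(1+|x|)},\qquad F\ge e^{-|x|^2/4T-O(1+|x|)},
\]
and $|\mathbf z|=O(1+|x|)$, locally uniformly in $u$. Since $q/2>a$, both $\Psi$ and $\Psi\mathbf j$ have Gaussian decay. We may therefore multiply \eqref{eq:local} by $e^\phi$ and integrate by parts. As $|\nabla\phi|\le K$, the first two terms on the right contribute at most $0$. Gronwall's inequality finishes the proof.
\end{proof}

Let $H(\alpha)$ be the supremum of $\|\cH_\alpha f\|/\|f\|$ over admissible $f$. Since $f\le\cH_0f\le M^cf$ a.e., Muckenhoupt's theorem gives $1\le H(0)<\infty$. Put
\[
\alpha_0=\eta/32,\qquad\Lambda=\min\{\sqrt n,L^2\}.
\]

\begin{lemma}\label{lem:sector}
We have $H(\alpha_0)\le e^{CL^2}H(0)$ and $H(\alpha_0/\Lambda)\le CH(0)$.
\end{lemma}

\begin{proof}
For $t=2^k$, $k\in\Z$, consider the rectangles
\begin{align*}
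\mathcal R_t&=\{z:4t\le\re z\le8t,\ |\im z|\le\eta t/2\},\\
\mathcal R_t'&=\{z:3t\le\re z\le9t,\ |\im z|\le\eta t\}.
\end{align*}
The $\mathcal R_t$ cover the sector $|\arg z|\le\alpha_0$. Let $d_s(z)=P_zf-P_{z+s}f$ and $I(z)=\frac1t\int_0^tP_{z+s}f\,ds$. Then
\[
P_zf=I(z)+\frac1t\int_0^td_s(z)\,ds,\qquad I'(z)=-\frac{d_t(z)}t,\qquad|I(\re z)|\le\cH_0f .
\]
Let $\nu_t$ be the mean of the uniform probability on $(0,t]$ and the point mass at $t$. Integrating $I'$ from $\re z$ to $z$, we obtain
\[
\sup_{z\in\mathcal R_t}|P_zf|\le\cH_0f+2\int\sup_{z\in\mathcal R_t}|d_s(z)|\,d\nu_t(s).
\]
The function $|d_s(z)|^q$ is subharmonic in $z$. Therefore $\cH_{\alpha_0}f\le\cH_0f+C\mathcal D$, where
\[
\mathcal D^q=\sum_{t}\int\frac1{|\mathcal R_t'|}\int_{\mathcal R_t'}|d_s(z)|^q\,dA(z)\,d\nu_t(s)
\]
and $dA$ is area measure.

Fix $z\in\mathcal R_t'$ and $0<s\le t$, and put $\zeta=z-2t$. Then $t\le\re\zeta\le7t$ and $|\im\zeta|\le\eta\re\zeta$. Moreover
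\[
d_s(z)=P_tP_\zeta\,g^-_{t,s},\qquad P_tP_{\re\zeta}\,g^+_{t,s}\le2\cH_0f .
\]
By convexity of $\Psi$ and symmetry of $P_t$,
\[
\int\Psi(d_s(z),2\cH_0f)\,w\,dx\le\int\Psi\big(P_\zeta\,g^-_{t,s},P_{\re\zeta}\,g^+_{t,s}\big)P_tw\,dx .
\]
By Lemma \ref{lem:heat} we can pass from $P_tw$ to $e^{\phi_t}$ and back at a cost $e^{CL^2}$. In between we apply Lemma \ref{lem:davies}, with $K^2\re\zeta\le CL^2$. Lemma \ref{lem:square} then bounds the right-hand side by $e^{CL^2}(\cE(t)-\cE(2t))$. The sum over $t$ telescopes, so
\[
\int\mathcal D^q(\cH_0f)^{p-q}\,w\,dx\le e^{CL^2}\|f\|^p .
\]
Since $\mathcal D^p\le(\cH_0f)^p+\mathcal D^q(\cH_0f)^{p-q}$, the first assertion follows.

Let $0<\alpha\le\alpha_0$. Take a measurable function $z(x)=t(x)e^{i\beta(x)}$ with finitely many values and $|\beta|\le\alpha$, and take $\varphi$ of norm $1$ in $L^{p'}(w)$. The function
\[
\lambda\mapsto\int\big(P_{t(x)\exp(i\lambda\beta(x)\alpha_0/\alpha)}f\big)(x)\,\varphi(x)w(x)\,dx
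\]
is continuous on the strip $0\le\re\lambda\le1$ and analytic inside. It is bounded by $\|\cH_{\alpha_0}f\|$ on the strip and by $\|\cH_0f\|$ on the line $\re\lambda=0$. The three lines theorem at $\lambda=\alpha/\alpha_0$, followed by the supremum over $\varphi$ and $z(\cdot)$, gives
\[
H(\alpha)\le e^{CL^2\alpha/\alpha_0}H(0).
\]
This proves the second assertion when $\Lambda=L^2$. When $\Lambda=\sqrt n$, it follows from the identity $|h_{te^{i\beta}}|=(\cos\beta)^{-n/2}h_{t/\cos\beta}$.
\end{proof}

It remains to pass to widely separated scales, where martingales can be used.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Step 1. For $R\ge2$, let $H_R$ be the best constant such that
\[
\big\|\sup_{k\in\Z}P_{tR^{2k}}f\big\|\le H_R\|f\|
\]
for all $t>0$ and all admissible $f$. We claim that
\begin{equation}\label{eq:reduction}
\|M^c\|_{L^p(w)}\le C\Lambda^{1+\frac1p}(\log R)^{\frac1p}H_R .
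\end{equation}
Let $\alpha=\alpha_0/\Lambda$. Lemmas \ref{lem:complex} and \ref{lem:sector} give $\|M^c\|_{L^p(w)}\le C\Lambda H(0)$. Cauchy's estimate for $\lambda\mapsto P_{e^\lambda}f(x)$ gives $|t\partial_tP_tf|\le\alpha^{-1}\cH_\alpha f$. So for every $\varepsilon>0$,
\[
\cH_0f\le\sup_{j\in\Z}P_{e^{j\varepsilon}}f+\frac\varepsilon\alpha\cH_\alpha f .
\]
Take $\varepsilon=2(\log R)/N$ with $N$ a positive integer. The times $e^{j\varepsilon}$ form $N$ geometric progressions of ratio $R^2$. Hence, by Lemma \ref{lem:sector},
\[
H(0)\le N^{\frac1p}H_R+\frac{C\Lambda\log R}N\,H(0).
\]
We choose $N$ comparable to $\Lambda\log R$ so that the last coefficient is at most $\frac12$. Since $H(0)<\infty$, this proves \eqref{eq:reduction}.

By Lemma \ref{lem:mixture} and Minkowski's inequality, for any $X$ as in that lemma,
\begin{equation}\label{eq:HR}
\big\|\sup_kP_{tR^{2k}}f\big\|\le C\sup_{\rho>0}\big\|\sup_k\E f(\,\cdot+\rho R^kX)\big\| .
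\end{equation}

\medskip
Step 2. Take $R=3n$ and $X=Y_1+Y_2$. The maximal function on the right of \eqref{eq:HR} is the Fej\'er maximal function of Example \ref{ex}(1). Theorem \ref{thm:LCA} gives $H_R\le C([w][\sigma]_{A_\infty})^{1/p}$, and \eqref{eq:main3} follows from \eqref{eq:reduction}. The last assertion of the theorem follows because $n^{\frac12+\frac1{2p}}(\log3n)^{\frac1p}\le Cn$.

\medskip
Step 3. Now take $R=2[w]^2$, so that $\log R\le2L$, and $X=\sum_{j\ge0}R^{-j}(Y_j+Y_j')$. Fix $\rho>0$ and put
\[
r_k=\rho R^{-k},\qquad Z_k=\sum_{j\ge k}r_jY_j,\qquad\Pi_kf(y)=\E f(y+Z_k).
\]
Then $\E f(\,\cdot+r_kX)=\Pi_k\Pi_kf$. Since $\rho$ is arbitrary, it suffices by monotone convergence to bound $\max_{1\le k\le N}\Pi_k\Pi_kf$ uniformly in $\rho$ and $N$.

We first show that
\begin{equation}\label{eq:chainAp}
\Pi_kw\,(\Pi_k\sigma)^{p-1}\le C[w].
\end{equation}
Fix $y$ and $k$, and let $\psi$ be the random variable $\psi_{r_k}(y+Z_{k+1})$, with $\psi_{r_k}$ from Lemma \ref{lem:ball}$(b)$. The Lipschitz constant of $\psi_{r_k}$ is at most $C\sqrt n/r_{k+1}$, and $\sum_{j>k}r_j^2\le2r_{k+1}^2$. So \eqref{eq:conc} gives
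\begin{equation}\label{eq:psi}
\E e^{\lambda\psi}\le e^{C\lambda^2}e^{\lambda\E\psi},\qquad\lambda\in\R .
\end{equation}
Since $\Pi_k=\Pi_{k+1}A_{r_k}$, it follows that
\begin{gather*}
\Pi_kw(y)\le\E e^\psi\le Ce^{\E\psi},\\
(\Pi_k\sigma(y))^{p-1}\le C[w]\big(\E e^{-\psi/(p-1)}\big)^{p-1}\le C[w]e^{-\E\psi}.
\end{gather*}
This proves \eqref{eq:chainAp}.

Consider the product of $(\R^n,dx)$ with the probability space of the $Y_j$, and regard $f,w,\sigma$ as functions of $x$. Let $X_k=x+Z_k$, and let $\cG_k$ be generated by $X_k,Y_1,\dots,Y_{k-1}$. These $\sigma$-algebras increase, because $X_k=X_{k+1}+r_kY_k$. By translation invariance, $(X_k,(Y_j)_j)$ has the same distribution as $(x,(Y_j)_j)$. As $Z_k$ is symmetric, this gives
\[
E_kf=\Pi_kf(X_k),\qquad\E_x(E_kf)=\Pi_k\Pi_kf(x).
\]
We apply Jensen's inequality and then Lemma \ref{lem:mart} with $S_k=E_k\sigma$. By \eqref{eq:chainAp} we may take $a=C[w]$. Together with \eqref{eq:HR} and \eqref{eq:reduction}, this yields
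\begin{equation}\label{eq:final}
\|M^c\|_{L^p(w)}\le CL^{2+\frac3p}\big([w]\,b\big)^{\frac1p}
\end{equation}
for any $b$ such that $E_k(\max_{j\ge k}E_j\sigma)\le bE_k\sigma$ for all $\rho$, $N$ and $k$.

\medskip
Step 4. We estimate $b$ in two ways. By \eqref{eq:chainAp} and the monotonicity of power means,
\[
E_j\sigma\le C[w]^{\frac1{p-1}}\big(E_j\sigma^{1-p}\big)^{\frac1{1-p}}\le C[w]^{\frac1{p-1}}\big(E_j\sigma^{1/2}\big)^2 .
\]
Doob's $L^2$ inequality, conditioned on $\cG_k$, shows that $b=C[w]^{1/(p-1)}$ is allowed. Then \eqref{eq:final} is \eqref{eq:main1}.

On the other hand, Doob's $L\log L$ inequality gives
\[
E_k\big(\max_{j\ge k}E_j\sigma\big)\le CE_k\big[\sigma\log(e+\sigma/E_k\sigma)\big].
\]
Fix the value $y$ of $X_k$ and let $\xi=A_{r_k}\sigma(y+Z_{k+1})$, so that $E_k\sigma=\E\xi$. With $\psi$ as in Step 3, we have $e^{-\psi}\le\xi^{p-1}\le C[w]e^{-\psi}$. Thus \eqref{eq:psi} gives $\E\xi^2\le C[w]^{2/(p-1)}(\E\xi)^2$. We now use the inequality
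\[
\log(e+\sigma/\E\xi)\le\log(e+\sigma/\xi)+\log(1+\xi/\E\xi)
\]
and average first over the ball $B(y+Z_{k+1},r_k)$. This gives
\[
E_k\big[\sigma\log(e+\sigma/E_k\sigma)\big]\le[\sigma]_{L\log L}\,\E\xi+\E\big[\xi\log(1+\xi/\E\xi)\big].
\]
By Jensen's inequality for the density $\xi/\E\xi$, the last term is at most
\[
\E\xi\,\log\big(1+\E\xi^2/(\E\xi)^2\big)\le CL\,\E\xi .
\]
Since $[\sigma]_{L\log L}\ge1$, we may take $b=CL[\sigma]_{L\log L}$. Then \eqref{eq:final} is \eqref{eq:main2}.
\end{proof}

\begin{thebibliography}{KMPRR}

\bibitem[BR]{BR} O. Beznosova and A. Reznikov, \emph{Sharp estimates involving $A_\infty$ and $L\log L$ constants, and their applications to PDE}, St. Petersburg Math. J. \textbf{26} (2015), 27--47.

\bibitem[Bu]{Bu} S. M. Buckley, \emph{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. \textbf{340} (1993), 253--272.

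\bibitem[Co]{Co} M. G. Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. \textbf{117} (1983), 267--283.

\bibitem[CS]{CS} A. Criado and F. Soria, \emph{On the dimension dependence of some weighted inequalities}, arXiv:1312.4761.

\bibitem[Da]{Da} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem[DV]{DV} J. Duoandikoetxea and L. Vega, \emph{Spherical means and weighted inequalities}, J. London Math. Soc. \textbf{53} (1996), 343--353.

\bibitem[GM]{GM} L. Grafakos and S. Montgomery-Smith, \emph{Best constants for uncentred maximal functions}, Bull. London Math. Soc. \textbf{29} (1997), 60--64.

\bibitem[HP]{HP} T. Hyt\"onen and C. P\'erez, \emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE \textbf{6} (2013), 777--818.

\bibitem[HPR]{HPR} T. Hyt\"onen, C. P\'erez and E. Rela, \emph{Sharp reverse H\"older property for $A_\infty$ weights on spaces of homogeneous type}, J. Funct. Anal. \textbf{263} (2012), 3883--3899.

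\bibitem[KMPRR]{KMPRR} D. Kosz, J. Mart\'inez Perales, V. Paternostro, E. Rela and L. Roncal, \emph{Maximal operators on the infinite-dimensional torus}, arXiv:2109.04811.

\bibitem[Le]{Le} M. Ledoux, \emph{The concentration of measure phenomenon}, American Mathematical Society, 2001.

\bibitem[LM]{LM} A. K. Lerner and K. Moen, \emph{Mixed $A_p$-$A_\infty$ estimates with one supremum}, Studia Math. \textbf{219} (2013), 247--267.

\bibitem[MSW]{MSW} A. Magyar, E. M. Stein and S. Wainger, \emph{Discrete analogues in harmonic analysis: spherical averages}, Ann. of Math. \textbf{155} (2002), 189--208.

\bibitem[Mu]{Mu} B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem[NT]{NT} A. Naor and T. Tao, \emph{Random martingales and localization of maximal inequalities}, J. Funct. Anal. \textbf{259} (2010), 731--779.

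\bibitem[NTV]{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{The Bellman functions and two-weight inequalities for Haar multipliers}, J. Amer. Math. Soc. \textbf{12} (1999), 909--928.

\bibitem[PR]{PR} V. Paternostro and E. Rela, \emph{Improved Buckley's theorem on LCA groups}, arXiv:1711.05223.

\bibitem[Ro]{Ro} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. \textbf{68} (1962), 95--102.

\bibitem[SZ]{SZ} L. Slavin and P. Zatitskii, \emph{Dimension-free estimates for semigroup BMO and $A_p$}, arXiv:1908.02602.

\bibitem[SpS]{SpS} D. Spector and C. B. Stockdale, \emph{The weak-type $(1,1)$ bound for the Hardy--Littlewood maximal function is $O(\sqrt n\log n)$}, arXiv:2609.05377.

\bibitem[St]{St} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Princeton University Press, 1970.

\bibitem[SS]{SS} E. M. Stein and J.-O. Str\"omberg, \emph{Behavior of maximal functions in $\R^n$ for large $n$}, Ark. Mat. \textbf{21} (1983), 259--269.

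\bibitem[TT]{TT} H. Tanaka and Y. Terasawa, \emph{Positive operators and maximal operators in a filtered measure space}, J. Funct. Anal. \textbf{264} (2013), 920--946.

\end{thebibliography}

\end{document}
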